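\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{\it Remark}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\E{\mathbb{E}}
\def\uK{\underline{K}}
\def\bK{\underline{\boldsymbol{K}}}
\def\bY{\boldsymbol{Y}}
\def\bZ{\boldsymbol{Z}}
\def\bV{\boldsymbol{V}}
\def\bS{\boldsymbol{S}}

\begin{document}
\title{Communicating Sources with a Near Common Part over an Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We propose a coding technique, based on \textit{source-controlled interleaving}, for sending two correlated sources losslessly over a $2$-user interference channel when the encoders see versions of a common part that disagree with probability $\xi$. It converts an \textit{arbitrary} code for nearby sources with an exact common part into a code for the given sources. The rate loss is $O(\xi\log\frac1\xi)$, uniformly over codes and block-lengths. Suppose the source pmf, conditioned on agreement, is supported on disjoint rectangles, as it is for sources of full support. Then the optimal number of channel uses per source symbol is within $O(\xi\log\frac1\xi)$ of its value under exact agreement, and this order cannot be improved. The fixed block-length conditions of Padakandla \cite{Pad} concern particular schemes, and their loss is at least of order $\xi^{1/3}$.
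\end{abstract}

\section{Introduction}
Distributed encoders can use the correlation of their sources in two ways. They can pass it to the channel inputs through test channels \cite{CES}. If the sources have a G\'acs-K\"orner-Witsenhausen (GKW) common part \cite{GK,Wit}, they can also compute a common codeword from it and act in concert. The second mechanism looks fragile, since one disagreement in a long block produces two unrelated codewords. In this article we determine how fragile its \textit{benefit} is.

We consider sources $S_1,S_2$ sent over a $2$-user interference channel (IC), where receiver (Rx) $j$ must recover $S_j$ losslessly. The sources have a \textit{near GKW part}: there are $K_j=f_j(S_j)$ for which $\xi=P(K_1\ne K_2)$ is small.

The single-letter (S-L) conditions of Liu and Chen \cite{LC} (LC conditions) reserve common codewords for exact GKW parts. Building on Dueck's example \cite{Due}, Padakandla \cite{Pad} applied identical codes of a fixed block-length (B-L) $l$ to $K_1$ and $K_2$, and obtained conditions that hold in cases where the LC conditions fail. The approach is developed further in \cite{PadI,PadII}. Two limitations remain. First, the conditions of \cite{Pad} pay about $l^{-1/2}$ for short blocks and $l\xi$ for disagreements, hence at least order $\xi^{1/3}$. Second, all these conditions are tied to particular coding schemes. The optimal scheme is unknown even for independent sources, where the Han-Kobayashi region is not tight \cite{NXY}.

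We remove both limitations by starting from an arbitrary code for sources with an exact GKW part $K$. If Rx $j$ recovers $K$, then its output, given $K$, lies in a set that is smaller than a type class by $H(K)$ nats per source symbol. A permutation of the channel uses moves the output out of that set, so the receiver can tell which permutation was applied. We therefore run the code on a dummy common part known to everyone, and let the true $K_j$ \textit{select an interleaver}. Each symbol of $K_j$ controls only $O(\log\frac1\xi)$ transpositions. The two interleavers then nearly agree, whatever the code.

Our first contribution is this conversion (Thm.~\ref{T1}), which holds for all sources and channels. Our second is a pair of necessary and sufficient conditions that are $O(\xi\log\frac1\xi)$ apart (Thm.~\ref{T2}), under a hypothesis on the support of the source. Our third is the optimality of this order (Thm.~\ref{T3}). We have not removed the support hypothesis from Thm.~\ref{T2}; see Rem.~\ref{Ropen}. Taking $Y_1=Y_2$ gives the same results for the multiple access channel.

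Several ingredients have precedents. Near GKW parts and continuity were studied for distributed source coding in \cite{WKA,SP}, and feeding a code one symbol from each of many independent sub-blocks is an idea used in \cite{SP,Pad}. Results obtained by transforming an unknown optimal code appear in \cite{TCDS}. Information is carried by reordering in \cite{PU}. Our sorting step is min-wise sampling \cite{BCFM}, and is related to assignment with low switching cost \cite{BKPTW}. Small-set expansion for random transpositions is studied in \cite{FOW,Sal}. We need a version that is uniform over types, and derive it from the spectrum computed in \cite{DS}.

\section{Preliminaries: notation and problem statement}
Logarithms are natural, $h$ is the binary entropy function and $[m]=\{1,\dots,m\}$. An underline denotes a pair, as in $\uK=(K_1,K_2)$. The sources are IID with pmf $P$ on $\mathcal S_1\times\mathcal S_2$, and the IC $\mathbb W_{Y_1Y_2|X_1X_2}$ is memoryless. All alphabets are finite. We put $a=\max_j|\mathcal S_j|$ and $q=\max_j|\mathcal Y_j|$. Standard facts on types \cite{CK} are used freely.

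$P$ is \textit{transmissible} if the error probability can be made to vanish with one channel use per source symbol. To measure losses we allow other bandwidths, and noiseless satellite links. We write $(b,R_1,R_2)\in\A(P)$ if for every $\delta>0$ there is a code with error probability at most $\delta$ that sends $n$ source symbols using $N\le n(b+\delta)$ channel uses, together with $n(R_j+\delta)$ noiseless nats from encoder $j$ to Rx $j$. Let
\[
b^*(P)=\inf\{b:(b,0,0)\in\A(P)\}.
\]
Let $C_j$ be the capacity from $X_j$ to $Y_j$ when the other input is frozen at its best letter. Statements about $b^*$ assume $C_1,C_2>0$, and we put $\kappa=1/C_1+1/C_2$. Sending the satellite messages by time division shows that
\begin{equation}\label{Etd}
(b,R,R)\in\A(P)\ \Longrightarrow\ b^*(P)\le b+\kappa R .
\end{equation}
In particular $b^*(P)\le\kappa\log a$. The source is transmissible if $b^*(P)<1$, and is not if $b^*(P)>1$.

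\begin{lemma}\label{Lbasic}
(i) $(b,R_1,R_2)\in\A(P)$ if and only if, for every $\delta>0$, there are $n$, $N\le n(b+\delta)$ and encoders $X_j^N=e_j(S_j^n,\omega)$ with
\[
H(S_j^n|Y_j^N,\omega)\le n(R_j+\delta),\qquad j\in[2].
\]
Here $\omega$ is a finite random variable (RV) independent of the sources. In the `only if' part it can be taken constant.

(ii) If $P'\ge\theta P$ entrywise and $(b,R_1,R_2)\in\A(P')$, then $(b,R_1+c,R_2+c)\in\A(P)$ with $c=(1-\theta)\log a$.
\end{lemma}
\begin{IEEEproof}
(i) Necessity is Fano's inequality. For sufficiency, repeat the encoders with independent copies of $\omega$, send Slepian-Wolf bin indices on the satellite links, and fix a good value of the shared randomness. This yields codes of all large lengths.

(ii) Write $P'=\theta P+(1-\theta)P''$. Using $\omega$, replace each source pair independently, with probability $1-\theta$, by a sample of $P''$. Apply the encoders for $P'$. The replaced symbols add at most $n(1-\theta)\log a$ to each conditional entropy in (i).
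\end{IEEEproof}

Fix maps $f_j:\mathcal S_j\to\K$ and let $K_j=f_j(S_j)$, with $\xi=P(K_1\ne K_2)\in(0,1)$. Define
\[
P_0=P(\,\cdot\,|K_1=K_2),\qquad G(x)=x\log\frac{e|\K|}{x},\qquad g=G(\xi).
\]
Note that $G$ is increasing on $(0,1]$ and $g>\xi$. Let $p$ be the pmf of $K_1$ under $P_0$, and $H_0=H(p)$. Let $\mathcal S_{j,k}$ be the set of letters in $f_j^{-1}(k)$ of positive probability under $P_0$. Put
\[
\D=\bigcup_k\mathcal S_{1,k}\times\mathcal S_{2,k},\qquad P^+=\frac{P_0+3g\,\mathbf 1_{\D}}{1+3g|\D|}.
\]
Under both $P_0$ and $P^+$ we have $K_1=K_2$, and both are within $O(g)$ of $P$ in total variation. We call $P_0$ \textit{rectangular} if its support is all of $\D$. This holds if $P$ has full support, if $K_j=S_j$, or if $S_1,S_2$ are independent given $K_1$ under $P_0$.

\section{Limits of fixed B-L coding over isolated channels}
We begin with a variant of the examples in \cite{Due,Pad} in which the alphabets stay fixed as $\xi\to0$.

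\begin{example}\label{Ex}
Let $\mathcal S_1=\mathcal S_2=\{0,\dots,27\}$. With probability $1-\xi$ the sources are equal, and their common value is $0$ with probability $\frac34$ and each other letter with probability $\frac1{108}$. This pmf has entropy $\log4$. With probability $\xi$ the sources are uniform on the unequal pairs.

Encoder $j$ inputs $U_j\in\{0,1,2,3\}$ to a shared channel. Both receivers see $Y_0$, which equals $U_1$ if $U_1=U_2$ and $0$ otherwise. Encoder $j$ also has a binary erasure channel of capacity $r$ to Rx $j$, with output $Y_j$.
\end{example}

\begin{lemma}\label{Lex}
There is a $c>0$ such that, for all small $\xi$ in Ex.~\ref{Ex},
(i) transmissibility requires $r\ge c\,\xi\log\frac1\xi$;
(ii) the LC conditions require $r\ge c$;
(iii) the conditions of \cite[Thms.~2 and 4]{Pad} require $r\ge c\,\xi^{1/3}$.
\end{lemma}
\begin{IEEEproof}
(i) Both sources are recovered from $(Y_0,Y_1,Y_2)$. Hence $\log4+2r\ge H(\underline S)\ge h(\xi)+(1-\xi)\log4$.

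For the other parts, we first show that if $U_1,U_2$ are independent, then $Y_0$ has an atom of mass at least $0.36$. The numbers $v_u=P(U_1=U_2=u)$ satisfy $\sum_u\sqrt{v_u}\le1$ by Cauchy-Schwarz. If all are below $0.36$, then $\sum_uv_u\le0.6$, and so $P(Y_0=0)\ge0.4$. Let $c_0>0$ be such that a pmf on four letters with an atom of mass at least $0.26$ has entropy at most $\log4-c_0$.

(ii) The sources have no GKW part. In that case the proof of \cite[Lem.~1]{Pad} shows that the LC conditions bound $H(\underline S)$ by the mutual information between all inputs and all outputs given $Q$. Here $Q$ is some RV independent of $\underline S$, and the two encoders' inputs are independent given $(Q,\underline S)$. Thus $H(\underline S)\le H(Y_0|Q)+2r$. The event $\underline S=(0,0)$ gives $Y_0$ an atom of mass at least $0.27(1-\xi)$ for each value of $Q$. Hence $H(Y_0|Q)\le\log4-c_0$.

(iii) We use the notation of \cite{Pad} and allow any maps $f_j$. Note that $H(S_1)\ge(1-\xi)\log4$. If $K_1$ is constant, the conditions give $H(S_1)<H(Y_0|U)+r\le\log4-c_0+r$, because the inputs are independent given $U$.

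Otherwise $H(K_1)$ is bounded away from $0$, and $P(K_1\ne K_2)\ge\xi/756$. The requirement $\phi<\frac12$ then forces $A<I(U;Y_0Y_1)$, $\delta\ge c_1l^{-1/2}$ and $\phi\ge c_1l\xi$, for a constant $c_1>0$. The two rate inequalities for $j=1$ give
\[
H(S_1)+\delta H(K_1)+\phi\log2<\log4+r .
\]
Finally, $l^{-1/2}+l\xi\ge\xi^{1/3}$ for every $l$.
\end{IEEEproof}

\begin{remark}
Fixed B-L coding uses the single parameter $l$ for two purposes. It is the length over which the source is compressed, and also the number of channel inputs that one disagreement spoils. Our technique separates the two. Codes are arbitrarily long, yet one disagreement spoils only $O(\log\frac1\xi)$ inputs on average. This attains the order in (i); see Cor.~\ref{Cex}.
\end{remark}

\section{Source-controlled interleaving over an arbitrary IC}
Fix $b\ge0$. If $H_0>0$, let $\eta_0\in(0,1)$ solve $G(\eta_0)=H_0/2$, and put
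\[
\gamma=\max\Big\{\frac1{\eta_0},\ \frac2{H_0}\log\Big(2+\frac{2bq}{H_0}\Big)\Big\}.
\]
If $H_0=0$, put $\gamma=0$. Define
\[
\Lambda=3+bq+14b\gamma\log(eq)+(3+3|\D|+30\gamma)\log a .
\]
This constant involves neither $\xi$ nor the transition probabilities of the IC.

\begin{thm}\label{T1}
For every source $P$, all maps $f_1,f_2$ and every IC:

(a) if $(b,R_1,R_2)\in\A(P)$, then $(b,R_1+\xi\log a,R_2+\xi\log a)\in\A(P_0)$;

(b) if $(b,R_1,R_2)\in\A(P^+)$, then $(b,R_1+\Lambda g,R_2+\Lambda g)\in\A(P)$.

\noindent Consequently, with $\Lambda$ evaluated at $b=\kappa\log a$,
\[
b^*(P_0)-\kappa\xi\log a\ \le\ b^*(P)\ \le\ b^*(P^+)+\kappa\Lambda g .
\]
\end{thm}

\begin{thm}\label{T2}
Let $P_0$ be rectangular, with least positive probability $p_{\min}$. Put $\Lambda'=\Lambda+3(\log a)/p_{\min}$. If $(b,R_1,R_2)\in\A(P_0)$, then $(b,R_1+\Lambda'g,R_2+\Lambda'g)\in\A(P)$. Consequently, with $\Lambda'$ evaluated at $b=\kappa\log a$,
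\[
-\kappa\xi\log a\ \le\ b^*(P)-b^*(P_0)\ \le\ \kappa\Lambda'\,\xi\log\frac{e|\K|}{\xi}.
\]
In particular, $P$ is transmissible if $b^*(P_0)<1-\kappa\Lambda'g$, and only if $b^*(P_0)\le1+\kappa\xi\log a$.
\end{thm}

\begin{remark}
Any upper bound on $b^*(P^+)$ or $b^*(P_0)$, S-L or not, thus becomes a sufficient condition for $P$. For rectangular $P_0$, no sufficient condition can improve on Thm.~\ref{T2} by more than $O(\xi\log\frac1\xi)$ in bandwidth. For general supports one may, for instance, apply the LC conditions to $P^+$. With fixed test channels, passing from $P$ to $P^+$ changes each entropy by $O(g\log\frac1g)=O(\xi\log^2\frac1\xi)$, which is still far below $\xi^{1/3}$. These comparisons are for fixed $P_0$ and small $\xi$. We have not optimized the constants.
\end{remark}

We prove the theorems in four steps. The first sorts the source symbols under dummy labels. The second shows that random transpositions quickly move a word out of a small set. The third uses this to carry $\uK$ on an interleaver, and the fourth combines these parts with the given code.

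\subsection{Sorting the sources under dummy labels}
\begin{lemma}\label{Lsort}
For all large $L$ there are a finite RV $\omega_s$, independent of the sources, labels $V^L$ determined by $\omega_s$, and words $\tilde S_j^L$ determined by $(S_j^L,\omega_s)$, with the following properties.

(a) $f_j(\tilde S_{j,r})=V_r$ for all $j,r$, and $V_r\sim p$. The pairs $(\tilde S_{1,r},\tilde S_{2,r})$, $r\in[L]$, all have the same pmf $P'$, and $P'\le P_0+3g\mathbf 1_{\D}$.

(b) $H(S_j^L|\tilde S_j^L,\uK^L,\omega_s)\le3gL\log a$.

(c) $I(\uK^L;\tilde S_1^L,\tilde S_2^L)\le|\K|^2\log(L+1)$.
\end{lemma}
\begin{IEEEproof}
Draw $V_1,\dots,V_L$ IID from $p$, and draw $L$ independent uniform orderings of $[L]$. At step $r$, encoder $j$ considers its unused indices $i$ with $K_{j,i}=V_r$. It takes the first of them in the $r$th ordering and puts $S_{j,i}$ in slot $r$. If there is no such index, or if $S_{j,i}\notin\mathcal S_{j,V_r}$, it puts a fixed letter of $\mathcal S_{j,V_r}$ in the slot. At the end, the slots and their labels are rearranged by a shared uniform permutation.

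Call a slot \textit{good} if both encoders take the same index, and \textit{bad} otherwise. This depends only on $(\uK^L,\omega_s)$. Given these, a good slot with label $k$ has pmf $P_0(\cdot|K_1=k)$. We claim that the expected number of bad slots is at most $3gL$.

Fix $\uK^L$ and $V^L$. For a label $k$, let $A_1,A_2$ be the encoders' sets of unused indices with that label. Let $\Delta_k$ and $u_k$ be the initial sizes of $A_1\triangle A_2$ and $A_1\cup A_2$. Consider a step with label $k$ at which the union has size $u\ge1$. The slot is good exactly when the first element of the union lies in $A_1\cap A_2$, and then $A_1\triangle A_2$ is unchanged. Otherwise that element leaves $A_1\triangle A_2$, and at most one element enters it. So $|A_1\triangle A_2|$ never increases, and the slot is bad with conditional probability at most $\min\{1,\Delta_k/u\}$. The union shrinks at each such step. These steps therefore produce, on average, at most
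\[
\sum_{u=1}^{u_k}\min\{1,\Delta_k/u\}\le\Delta_k\log\frac{eu_k}{\Delta_k}
\]
bad slots. If $K_1^L$ and $K_2^L$ differ in $w$ places, then $\sum_k\Delta_k=2w$ and $\sum_ku_k\le2L$. By the log-sum inequality the total over $k$ is at most $2w\log(eL/w)$. By concavity its mean is at most $2gL$.

It remains to count steps with an empty union. Let $n_k$ be the number of labels equal to $k$, and $c_k$ the number of $i$ with $K_{1,i}=K_{2,i}=k$. There are at most $\sum_k(n_k-c_k)^+$ such steps, and this has mean at most $\xi L+O(\sqrt L)$. Since $\xi<g$, the claim follows.

After the final rearrangement the slots are identically distributed, and each is bad with probability at most $3g$. Every slot holds a pair in $\D$. This gives (a). Given $(\uK^L,\omega_s)$, the good slots reveal $S_{j,i}$ at distinct known indices, and the number of other indices equals the number of bad slots. This gives (b). The orderings are uniform, so the conditional law of $(\tilde S_1^L,\tilde S_2^L)$ given $\uK^L$ depends only on the joint type of $\uK^L$. This gives (c).
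\end{IEEEproof}

\subsection{Escaping a small set by random transpositions}
We regard a word of length $N$ as $N$ \textit{entries} stored in $N$ \textit{cells}. A \textit{shuffle of mean} $d$ is a product of a Poisson$(d)$ number of independent uniform transpositions of the cells. Its law is invariant under inversion and conjugation. In this subsection, alphabets have at most $q$ letters.

\begin{lemma}\label{Lsse}
Let $x$ be uniform on a type class $\Omega$ of words of length $N\ge2$, and let $\sigma$ be an independent shuffle of mean $tN$. For $\varphi,\psi:\Omega\to[0,1]$ and $s\in(0,1]$,
\[
\E[\varphi(x)\psi(\sigma x)]\le(N+1)^{q^2+1}\,(\E\varphi\;\E\psi)^{\frac{1+s}2}\exp\{sNqe^{-t/s}\}.
\]
\end{lemma}
\begin{IEEEproof}
We use two classical facts. By Young's rule \cite[Sec.~2.11]{Sag}, $L^2(\Omega)$ is a direct sum of Specht modules $S^\lambda$, where $\lambda$ has at most $q$ rows. The multiplicity of $S^\lambda$ counts semistandard tableaux with entries in $[q]$, so it is at most $(N+1)^{q^2}$. By Frobenius' formula \cite{DS}, the average $A$ of all transpositions acts on $S^\lambda$ as the scalar
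\[
\frac{\sum_i\lambda_i(\lambda_i-2i+1)}{N(N-1)}\le\frac{\lambda_1-1}{N-1}\le\frac{\lambda_1}N .
\]
The shuffle acts as $e^{tN(A-I)}$, which is positive semidefinite. By Cauchy-Schwarz we may therefore assume $\psi=\varphi$.

Let $\Pi_u$ project onto the sum of the modules with $\lambda_1=N-u$. On this space the shuffle has eigenvalues at most $e^{-tu}$. A standard tableau is determined by the row of each entry, so the space has dimension $D_u\le(N+1)^{q^2}\binom Nuq^u$. Since $\Pi_u$ commutes with a transitive group action, its diagonal entries equal $D_u/|\Omega|$. Being positive semidefinite, it has no entry larger in modulus. For the inner product $\langle\varphi,\psi\rangle=\E[\varphi(x)\psi(x)]$ this gives
\[
\langle\varphi,\Pi_u\varphi\rangle\le\min\{\E\varphi,\ D_u(\E\varphi)^2\}\le(\E\varphi)^{1+s}D_u^s .
\]
Hence $\E[\varphi(x)\varphi(\sigma x)]\le(\E\varphi)^{1+s}\sum_u(D_ue^{-tu/s})^s$. There are at most $N+1$ terms, and $D_ue^{-tu/s}\le(N+1)^{q^2}(1+qe^{-t/s})^N$ by the binomial theorem.
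\end{IEEEproof}

Disagreements between the encoders will corrupt some entries. Paying for the locations of these entries would cost an extra factor $\log\frac1\xi$, and the next lemma avoids this. A \textit{schedule} is a finite sequence of operations. Each operation either permutes the entries or \textit{marks} the entries currently in a given set of cells. Marks travel with the entries.

\begin{lemma}\label{Lmark}
Let $B$ be a nonempty set of words of length $N\ge3$, all of type $Q$, and let $\mu$ be the product measure with marginal $Q$. Consider a random schedule whose law is invariant under relabeling the cells. Suppose that, given some RV $F$, it consists of
\begin{itemize}
\item fixed permutations,
\item markings of fixed sets of cells, of total size at most $r_0\le N/3$, and
\item independent shuffles whose means add up to $2tN$.
\end{itemize}
Apply it to an independent uniform word of $B$. For every $s\in(0,1]$, the probability that the result agrees with some word of $B$ at all unmarked entries is at most
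\[
(N+1)^{(q+1)^2}(eq)^{r_0}\big[\mu(B)\exp\{Nqe^{-t/s}\}\big]^s .
\]
\end{lemma}
\begin{IEEEproof}
Let $M$ and $M'$ be the initial and final cells of the entries that are ever marked. Put $r=|M|\le r_0$ and $N'=N-r$. Condition on $F$ and on the cells that these $r$ entries occupy between successive operations. For each shuffle separately, this prescribes the image of a fixed $r$-tuple of cells. So the shuffles remain independent.

Within a shuffle, follow these $r$ entries, and call a transposition \textit{free} if it moves none of them. Before the image of the tuple is prescribed, each transposition is free with probability $\binom{N'}2/\binom N2$, whatever the past. The image depends only on the sequence of non-free transpositions. Given that sequence, the free ones are Poisson in number. Given also their places in the order, they are independent and uniform on the pairs of cells then holding the other $N'$ entries. Commute them to the start of the schedule, keeping their order. They become independent uniform transpositions of $M^c$. Thus the unmarked entries are moved by $\beta\sigma$, where $\sigma$ is a shuffle of $M^c$ and $\beta:M^c\to M'^c$ is a bijection independent of $\sigma$. The mean of $\sigma$ is $2tN\binom{N'}2/\binom N2\ge tN'$. Condition on $\beta$ as well.

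For a word $x$ on $M^c$, let $\varphi(x)$ be the $\mu$-probability of $B$ given that the restriction to $M^c$ is $x$. Let $\psi(x)$ indicate that $\beta x$ is the restriction to $M'^c$ of a word of $B$. As $\mu$ is constant on $B$, the conditional probability we seek is $\E_\mu[\varphi(x)\psi(\sigma x)]/\mu(B)$. Moreover $\E_\mu\varphi=\mu(B)$, and
\[
\E_\mu\psi\le\nu:=\sum_{z\in B}\mu(z)\prod_{i\in M'}\frac1{Q(z_i)} .
\]
Let $\Omega$ be a type class on $M^c$ on which $\varphi$ is not identically zero. Its type $Q'$ satisfies $N'Q'\le NQ$. So $N'D(Q'\|Q)\le N'\log(N/N')\le r$, and $\mu(\Omega)\ge(N+1)^{-q}e^{-r}$. The averages of $\varphi$ and $\psi$ over $\Omega$ are at most $\mu(B)/\mu(\Omega)$ and $\nu/\mu(\Omega)$. Applying Lemma~\ref{Lsse} to each of the at most $(N+1)^q$ classes gives
\begin{equation}\label{Econd}
\E_\mu[\varphi(x)\psi(\sigma x)]\le(N+1)^{(q+1)^2}e^{r_0}\,(\mu(B)\nu)^{\frac{1+s}2}\exp\{sNqe^{-t/s}\}.
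\end{equation}

Now remove the conditioning. By invariance, $M'$ is uniform given its size $r$. For $z$ of type $Q$, the numbers $1/Q(z_i)$ have average at most $q$. By Maclaurin's inequality, their product over a uniform $r$-subset has mean at most $q^r$. Hence $\E\nu\le q^{r_0}\mu(B)$. Since $\frac{1+s}2\le1$, Jensen's inequality applied to (\ref{Econd}) completes the proof.
\end{IEEEproof}

\subsection{Carrying the near GKW part on an interleaver}
A \textit{frame} consists of $\ell$ IID copies $\uK^\ell$ of $(K_1,K_2)$, a finite RV $V$, and input words $\tilde X_1,\tilde X_2$ of length $b'\ell\ge1$. Their joint pmf is otherwise arbitrary. Let $Z_1,Z_2$ be the outputs of the IC on these words, and let $\bar Q_j$ be the expected type of $Z_j$. Concatenate $m$ IID frames, and use boldface for the concatenations. Put
\[
\bar n=m\ell,\qquad\bar N=b'\bar n,\qquad\Gamma=\gamma\log\frac{e|\K|}\xi,\qquad d=b'\Gamma .
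\]
Independently of the frames, draw independent shuffles $\tau_{i,k}$ of $\bar N$ cells, each of mean $d$, for $i\in[\bar n]$ and $k\in\K$. Encoder $j$ applies
\[
\tau_{1,K_{j,1}},\ \tau_{2,K_{j,2}},\ \dots,\ \tau_{\bar n,K_{j,\bar n}}
\]
in this order to $\tilde{\boldsymbol X}_j$, and transmits the result. Rx $j$ observes $\bY_j$. The words $\bZ_j$ are never received. They serve only the analysis.

\begin{lemma}\label{Lint}
Suppose $30\gamma g\le1$ and, if $H_0>0$, that $b'\le b+H_0/q$. Let $\rho_j\in[0,H_0]$ satisfy $H(Z_j|V)\le\ell\,(b'H(\bar Q_j)-\rho_j)$, and put $\iota_j=I(\uK^\ell;Z_j|V)/\ell$. Then $\bY_j$ can be coupled with $\bZ_j$ so that
\[
\limsup_{m\to\infty}\frac{H(\bK|\bY_j,\bV,\tau)+H(\bZ_j|\bY_j,\bK,\tau)}{\bar n}\le H_0-\rho_j+\iota_j+\big(3+b'q+14b'\gamma\log(eq)\big)g .
\]
\end{lemma}
\begin{IEEEproof}
Let $E=\{i:K_{1,i}\ne K_{2,i}\}$. Let $J$ specify $E$ and the pairs $\uK_i$ for $i\in E$. Then
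\begin{equation}\label{EJ}
H(J)\le\bar n\,(h(\xi)+2\xi\log|\K|)\le2g\bar n .
\end{equation}
Given $J$, the rest of $\bK$ is a word $K^*\in\K^{E^c}$, which is IID with pmf $p$. If $H_0=0$, then $K^*$ is deterministic and $d=0$, so we may take $\bY_j=\bZ_j$ and we are done. Assume $H_0>0$.

\textit{Coupling.} For $i\in E$, let $F_i$ be the set of cells moved by $\tau_{i,K_{1,i}}$ or $\tau_{i,K_{2,i}}$. Let $W=\sum_{i\in E}|F_i|$. Counting two cells per transposition bounds $W$ by a sum of $\bar n$ IID variables of mean $4d\xi=4b'\gamma g$. So $\E W\le4\gamma g\bar N$, and $W\le5\gamma g\bar N$ with probability tending to $1$.

For $k\in\K^{E^c}$, let $\Sigma_k$ be the following schedule. At step $i\notin E$ it applies $\tau_{i,k_i}$, and at step $i\in E$ it marks the entries in $F_i$. Let $\pi_k$ be its net permutation, and $T_k$ the set of final cells of its marked entries. Then $|T_k|\le W$.

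An entry that $\Sigma_{K^*}$ never marks is fixed by both encoders at every step in $E$. It therefore follows the same path at both encoders as under $\Sigma_{K^*}$. Hence, outside $T_{K^*}$, the transmitted words equal $\pi_{K^*}\tilde{\boldsymbol X}_1$ and $\pi_{K^*}\tilde{\boldsymbol X}_2$. The IC is memoryless, so we may set $\bY_j=\pi_{K^*}\bZ_j$ outside $T_{K^*}$ and draw fresh outputs on $T_{K^*}$. Here $\bZ_j$ remains independent of $\tau$. It follows that
\begin{equation}\label{EZ}
H(\bZ_j|\bY_j,\bK,\tau)\le\E W\log q\le4b'\gamma g\,\bar n\log q .
\end{equation}

\textit{A list for $K^*$.} Drop the index $j$ and fix $\epsilon>0$. Let $Q$ be the type of $\bZ$. Revealing it costs $O(\log m)$ nats. Let $B$ be the set of words $z$ of type $Q$ with $\Pr(\bZ=z|\bV)\ge e^{-m(H(Z|V)+\epsilon)}$. Call $k$ \textit{typical} if $\prod_{i\notin E}p(k_i)\ge e^{-\bar n(H_0+\epsilon)}$. Define
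\[
\mathcal L=\{k\text{ typical}:\ \bY=\pi_kz\text{ outside }T_k\text{ for some }z\in B\}.
\]
This list is determined by $(\bY,\bV,\tau,J,Q)$. Let $\mathcal G$ be the event that $K^*$ is typical, $\bZ\in B$, $W\le5\gamma g\bar N$, $H(Q)\ge H(\bar Q)-\epsilon$, and $\bZ$ has conditional probability at most $e^{-m(H(Z|\uK^\ell,V)-\epsilon)}$ given $(\bK,\bV)$. By the law of large numbers $\Pr(\mathcal G)\to1$. On $\mathcal G$ we have $K^*\in\mathcal L$. So, by Jensen's inequality,
\begin{equation}\label{Elist}
H(K^*|\bY,\bV,\tau,J)\le\log\big(1+\E[\,|\mathcal L|\mathbf 1_{\mathcal G}]\big)+o(\bar n).
\end{equation}

\textit{One competitor.} Fix $\bK$, $\bV$, a type $Q$ allowed by $\mathcal G$, and a word $k$ at Hamming distance $\eta\bar n$ from $K^*$. Since $|B|\le e^{m(H(Z|V)+\epsilon)}$, each value of $\bZ$ allowed by $\mathcal G$ has probability at most $e^{\bar n\iota+2m\epsilon}/|B|$. Also, with $\mu$ as in Lemma~\ref{Lmark},
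\[
\mu(B)=|B|e^{-\bar NH(Q)}\le e^{-\bar n\rho+(m+\bar N)\epsilon}.
\]
Apply $\Sigma_{K^*}$ to $\bZ$, and then run $\Sigma_k$ backwards, with inverse permutations and the same markings. An entry stays unmarked exactly when its cell between the two passes lies outside $T_{K^*}\cup T_k$. So if $k\in\mathcal L$, the result agrees with a word of $B$ at all unmarked entries.

Condition on $W\le5\gamma g\bar N$. This event involves only the shuffles with $i\in E$, and is invariant under relabeling the cells. Let $F$ consist of all shuffles except $\tau_{i,K^*_i}$ and $\tau_{i,k_i}$ at the indices where $k_i\ne K_i^*$. These $2\eta\bar n$ shuffles each occur once in the combined schedule, and their means add up to $2\Gamma\eta\bar N$. Thus Lemma~\ref{Lmark} applies with $t=\Gamma\eta$ and $r_0=10\gamma g\bar N\le\bar N/3$.

\textit{Summing over competitors.} There are at most $\exp(\bar n\min\{H_0+\epsilon,G(\eta)\})$ typical words at distance $\eta\bar n$, with $G(0)=0$. There are polynomially many distances and types. Hence
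\[
\frac1{\bar n}\log\E[\,|\mathcal L|\mathbf 1_{\mathcal G}]\le\iota+10b'\gamma g\log(eq)+\sup_{0\le\eta\le1}\ \inf_{0\le s\le1}\Phi(\eta,s)+O(\epsilon)+o(1),
\]
where
\[
\Phi(\eta,s)=\min\{H_0,G(\eta)\}-s\rho+sb'qe^{-\Gamma\eta/s}.
\]
The value $s=0$ stands for bounding the probability by $1$. We choose $s$ in three ranges.
\begin{itemize}
\item If $\eta<\xi$, take $s=0$. Then $\Phi\le g$.
\item If $\eta\ge\eta_0$, take $s=1$. Then $\Gamma\eta\ge\log\frac1\xi$, so $\Phi\le H_0-\rho+b'q\xi$.
\item If $\xi\le\eta<\eta_0$, take $s=2G(\eta)/H_0<1$. Then
\[
\frac{\Gamma\eta}s=\frac{\Gamma H_0}{2\log(e|\K|/\eta)}\ge\frac{\gamma H_0}2\ge\log\Big(2+\frac{2bq}{H_0}\Big).
\]
So $b'qe^{-\Gamma\eta/s}\le H_0/2$, and $\Phi\le s(H_0-\rho)\le H_0-\rho$.
\end{itemize}
In every case $\Phi\le H_0-\rho+(1+b'q)g$. Add (\ref{EJ}), (\ref{EZ}) and (\ref{Elist}), and let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Combining the parts with an arbitrary code}
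\begin{IEEEproof}[Proof of Thm.~\ref{T1}]
Part (a) is Lemma~\ref{Lbasic}(ii), since $P\ge(1-\xi)P_0$. The bounds on $b^*$ follow from (a), (b) and (\ref{Etd}), as $\Lambda$ is nondecreasing in $b$.

We prove (b). If $30\gamma g>1$, then $\Lambda g\ge\log a$ and the satellite links alone suffice. So assume $30\gamma g\le1$. Fix a large $L$ and let $P'$ be as in Lemma~\ref{Lsort}. Then $P^+\ge P'/(1+3g|\D|)$. By Lemma~\ref{Lbasic}(ii),
\[
(b,R_1',R_2')\in\A(P'),\qquad R_j'=R_j+3g|\D|\log a .
\]
Fix a small $\delta>0$. By Lemma~\ref{Lbasic}(i) there is a deterministic \textit{base code} for $P'$, with $n$ source symbols and $b'=N/n\le b+\delta$, whose inputs $\tilde S_j^n$ and outputs $Z_j^N$ satisfy $H(\tilde S_j^n|Z_j^N)\le n(R_j'+\delta)$. The label word $V^n$ is IID with pmf $p$ and is a function of $\tilde S_j^n$. Put $\rho_j=I(V^n;Z_j^N)/n\in[0,H_0]$. The chain rule gives
\begin{equation}\label{Ebase}
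H(\tilde S_j^n|Z_j^N,V^n)\le n\,(R_j'+\delta-H_0+\rho_j).
\end{equation}
With $\bar Q_j$ the expected type of $Z_j^N$, we also have
\begin{equation}\label{Ered}
H(Z_j^N|V^n)=H(Z_j^N)-n\rho_j\le NH(\bar Q_j)-n\rho_j .
\end{equation}

Form a frame from $\ell=nL$ source pairs as follows. Apply Lemma~\ref{Lsort} independently to $n$ sub-blocks of length $L$, and write the results as the columns of an $L\times n$ array. Each row is IID with pmf $P'$, although different rows are dependent. Encoder $j$ applies its base encoder to each row and concatenates the codewords to get $\tilde X_j$. Let $V$ be the array of labels.

Summing (\ref{Ered}) over the rows shows that $\rho_j$ meets the hypothesis of Lemma~\ref{Lint}. By Lemma~\ref{Lsort}(c) and data processing, $\iota_j\le|\K|^2\log(L+1)/L$.

Send $m$ frames through the interleaver. Let $\omega$ consist of $\tau$ and all the sorting randomness $\boldsymbol\omega_s$, which determines $\bV$. Then
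\begin{align*}
H(\bS_j|\bY_j,\omega)\le{}&H(\bK|\bY_j,\bV,\tau)+H(\bZ_j|\bY_j,\bK,\tau)\\
&+H(\tilde{\bS}_j|\bZ_j,\bV)+H(\bS_j|\tilde{\bS}_j,\bK,\boldsymbol\omega_s).
\end{align*}
Bound the first two terms by Lemma~\ref{Lint}, the third by summing (\ref{Ebase}) over rows, and the fourth by Lemma~\ref{Lsort}(b). The terms $H_0-\rho_j$ cancel. As $m\to\infty$, the conditional entropy per source symbol is at most
\[
R_j'+\delta+\frac{|\K|^2\log(L+1)}L+\big(3+b'q+14b'\gamma\log(eq)+3\log a\big)g+o(1).
\]
The lengths of the base code enter only through $b'\le b+\delta$. Take $\delta$ small and $L$ large, and apply Lemma~\ref{Lbasic}(i).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{T2}]
Rectangularity gives $P^+\le(1+3g/p_{\min})P_0$. By Lemma~\ref{Lbasic}(ii), a triple in $\A(P_0)$ lies in $\A(P^+)$ once $3g(\log a)/p_{\min}$ is added to each rate. Now apply Thm.~\ref{T1} and (\ref{Etd}).
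\end{IEEEproof}

\subsection{Optimality of the loss}
\begin{corollary}\label{Cex}
In Ex.~\ref{Ex}, the infimum of the capacities $r$ that make the sources transmissible is $\Theta(\xi\log\frac1\xi)$. For all small $\xi$ there are values of $r$ for which the sources are transmissible, although the LC conditions and those of \cite[Thms.~2 and 4]{Pad} fail.
\end{corollary}
\begin{IEEEproof}
Take $K_j=S_j$. Then $P_0$ is rectangular and $H_0=\log4$, so $(1,0,0)\in\A(P_0)$ for the shared channel. By Thm.~\ref{T2}, $(1,\Lambda'g,\Lambda'g)\in\A(P)$. If $r>\Lambda'g$, the erasure channels can carry the satellite messages, and also a small fraction of the source symbols to absorb the excess bandwidth $\delta$. Lemma~\ref{Lex} gives the rest.
\end{IEEEproof}

The order in Thm.~\ref{T2} cannot be improved for any source. It also persists after one accounts for the larger entropy of $P$.

\begin{thm}\label{T3}
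(a) Over the binary IC $Y_1=Y_2=X_1\oplus X_2$, every source satisfies
\[
b^*(P)-b^*(P_0)\ge\frac{h(\xi)-2\xi\log a}{\log2}.
\]
(b) Let $K_j=S_j$ be uniform bits, and let $0<\alpha<\frac12$. Consider the binary IC with $Y_1=Y_2=Y$, where $Y$ is $X_1$ flipped with probability $\alpha$ if $X_1=X_2$, and is uniform otherwise. With $C=\log2-h(\alpha)$ and $D_\alpha=D(\mathrm{Ber}(\frac12)\|\mathrm{Ber}(\alpha))$,
\[
b^*(P)\ge\frac{H(\underline S)}C+\frac{h(\xi)}{D_\alpha}.
\]
The first term is the optimal bandwidth when both encoders observe both sources.
\end{thm}
\begin{IEEEproof}
(a) Slepian-Wolf coding with time division meets the cut-set bound, so $b^*(P)=H(P)/\log2$ for every $P$. Moreover $H(P)\ge h(\xi)+(1-\xi)H(P_0)$ and $H(P_0)\le2\log a$.

(b) Take deterministic encoders as in Lemma~\ref{Lbasic}(i), with $R_1=R_2=0$. Let $u$ be the expected number of channel uses with $X_1\ne X_2$. Then
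\[
n(H(\underline S)-2\delta)\le I(\underline S^n;Y^N)\le N\log2-H(Y^N|\underline X^N)=(N-u)C .
\]
Comparing the output with the one obtained when both inputs equal $X_2^N$ gives
\[
n(h(\xi)-\delta)\le I(S_1^n;Y^N|S_2^n)\le\E\,D\big(\mathbb W^N(\cdot|X_1^N,X_2^N)\,\big\|\,\mathbb W^N(\cdot|X_2^N,X_2^N)\big)=uD_\alpha .
\]
Eliminate $u$ and let $\delta\to0$.
\end{IEEEproof}

\begin{remark}\label{Ropen}
We do not know whether $b^*(P)-b^*(P_0)=O(\xi\log\frac1\xi)$ for every non-rectangular $P_0$. A bad slot may hold a pair in $\D$ that $P_0$ forbids, and an arbitrary code may rely on that zero. Thm.~\ref{T1} still places $b^*(P)$ between $b^*(P_0)$ and $b^*(P^+)$, up to $O(\xi\log\frac1\xi)$. These two values converge as $\xi\to0$, because the conditional entropies of a fixed code are continuous in the source pmf. What we leave open is the speed of this convergence, which is a question about two sources that have the same exact common part $K_1=K_2$.
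\end{remark}

\end{document}
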